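# Greedy embeddings of 3-connected planar graphs on a polynomial grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 3-connected planar graph has a greedy embedding in the Euclidean plane whose Cartesian coordinates are integers of $O(\log n)$ bits. This answers the polynomial-area question for greedy drawings. We also show that every such graph has a greedy embedding in the real line, which gives a short proof of the convex greedy embedding conjecture.

## 1. Introduction

An injective map $p:V(G)\to\mathbb R^d$ is a *greedy embedding* if, for all vertices $s\ne t$, some neighbour $u$ of $s$ satisfies $|p(u)-p(t)|<|p(s)-p(t)|$. Papadimitriou and Ratajczak [1] conjectured that every 3-connected planar graph has a greedy embedding in $\mathbb R^2$, and even one that is a plane drawing with convex faces. Leighton and Moitra [2] and Angelini, Frati and Grilli [3] proved the first conjecture. Da Lozzo, D'Angelo and Frati [11] obtained plane greedy drawings.

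These constructions have exponential size. Goodrich and Strash [4] found $O(\log n)$-bit names for the points of a greedy embedding, but its Cartesian coordinates remain long. Other succinct schemes use the hyperbolic plane [5] or non-Euclidean distance functions [6, 7].

In the Euclidean plane, exponential size is necessary for some trees [8]. It is also necessary for some Christmas cacti [9], the spanning subgraphs used in [2, 3, 4]. Whether polynomial area suffices for 3-connected planar graphs is Open Problem 25 in the survey [10]. It is known to suffice for special classes such as Halin graphs [12]. To my knowledge the question was open even for triangulations.

**Theorem 1.** *There is an absolute constant $\kappa$ such that every $n$-vertex 3-connected planar graph has a greedy embedding in the Euclidean plane with integer coordinates of absolute value $O(n^\kappa)$. It can be computed in polynomial time.*

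Thus $O(\log n)$ bits per vertex suffice, which is optimal up to a constant factor. The proof gives $\kappa=1700$, which I have not tried to optimize.

**Theorem 2.** *Every 3-connected plane graph has a greedy embedding in $\mathbb R$ with any two prescribed outer vertices as its extreme points. Consequently it has a greedy plane straight-line drawing in which all faces are bounded by strictly convex polygons.*

Theorem 1 is the main result. I recall a 2026 announcement, from the ProofAtlas project, of a machine-assisted proof of the convex conjecture. I have not been able to confirm it, and I claim no priority for Theorem 2. The drawings of Theorem 1 may have crossings, and those of Theorem 2 may be exponentially large. I do not settle whether polynomial size and planarity can be achieved together.

**Method.** We repeatedly split the graph in two and displace one part in one of three pairwise obtuse directions, in the spirit of Schnyder's three orders [15]. A suitable notion of split makes the result greedy, at the cost of a constant factor in size per level. The main work is to show that $O(\log n)$ levels suffice.

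## 2. Frames

We write $x\sim y$ for adjacency and $N(Y)$ for the neighbours of $Y$ outside $Y$. Closed and open subpaths of $P$ are written $P[x,y]$ and $P(x,y)$. Vertex sets are identified with the subgraphs they induce. We use two standard facts about 3-connected plane graphs: face boundaries are induced non-separating cycles, and two of them meet in at most a vertex or an edge.

Let $H$ be a simple plane graph with outer triangle $abc$. Call $a,b,c$ the *terminals*, and suppose that the set $X$ of other vertices is nonempty. Then $H$ is 3-connected exactly when

$$|N(Y)|\ge3\quad\text{for every nonempty }Y\subseteq X. \tag{1}$$

Assume this holds, so that $X$ is connected. **Every definition and statement below applies under all permutations of $a,b,c$.**

Let $F_a\subseteq X$ be the path obtained by deleting $b,c$ from the boundary of the inner face on $bc$. One end is adjacent to $b$ and the other to $c$.

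A *frame* is such a graph $H$ together with *tips* $t_a,t_b,t_c$, where $t_x$ is an end of $F_x$. Its *size* is $|X|$.

- The tip $t_a$ is *sharp* if it is adjacent to both $b$ and $c$.
- The terminal $a$ is *full* if $t_b\sim a$ and $t_c\sim a$.
- The frame is *admissible* if some terminal is full.

Let $P_a$ be the outer cycle of $H-a$ with the edge $bc$ removed, directed from $b$ to $c$. Its vertices are those other than $a$ on inner faces at $a$. After $b$ it traverses $F_c$, which ends at the first neighbour of $a$ in $X$. Before $c$ it traverses $F_b$, which starts at the last such neighbour. Hence the *side*

$$\Pi_a=P_a[t_c,t_b]$$

contains all neighbours of $a$ in $X$.

An *$a$-ear* is a connected set $Z\subseteq X$ with $N(Z)=\{a,v,w\}$. Its *ends* are $v,w$. The path $P_a$ meets $Z$ and can enter and leave only through the ends. So, naming the earlier end $v$,

$$Z\cap P_a=P_a(v,w)\neq\emptyset .$$

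In particular an $a$-ear is determined by its ends. By Menger's theorem, each vertex of $Z$ lies on a path with interior in $Z$ between any two prescribed members of $\{a,v,w\}$.

An *$ab$-corner with apex $y\in X$* is a connected set $L\subseteq X$ with $N(L)=\{a,b,y\}$. It is *clean* if $t_a,t_b\notin L$. It is both an $a$-ear and a $b$-ear, so

$$L\cap P_a=P_a(b,y),\qquad L\cap P_b=P_b(a,y),\qquad F_c\subseteq L. \tag{2}$$

**Lemma 3.**

1. *Every $y\in (X\cap P_a\cap P_b)\setminus F_c$ is the apex of an $ab$-corner.*
2. *If $L$ is an $ab$-corner with apex $y$ and $t_a\in L\cup\{y\}$, then $R=X\setminus(L\cup\{y\})$ is empty or a clean $ac$-corner.*

*Proof.* (1) Draw a curve from $a$ through an inner face to $y$, and on through an inner face to $b$. The two faces are distinct, since only the inner face on $ab$ contains both $a$ and $b$. The curve separates $F_c$ from $c$. Take the component of $H-\{a,b,y\}$ containing $F_c$.

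(2) Along $P_b$ from $a$, no neighbour of $b$ in $X$ comes after $t_a$. So each component of $R$ has neighbourhood $\{a,c,y\}$, and there is at most one. It contains neither $t_a$ nor $t_c$. ∎

## 3. Splits

A set $C$ is an *$(a,z)$-chain*, where $z\neq a$, if each of its vertices lies on an $a$–$z$ path in $C$. Equivalently, $C$ is connected, contains $a,z$, and every nonempty subset of $C\setminus\{a,z\}$ has at least two neighbours in $C$.

The blocks of a chain form a row. Let $p$ be the cut vertex in the last block, or $p=a$ if there is only one block. The *head* $\Lambda$ is the last block minus $p$. It is connected, and $C$ is an $(a,z')$-chain for every $z'\in\Lambda$. If $p\ne a$, then $C\setminus\Lambda$ is an $(a,p)$-chain.

**Definition.** An *$a$-split* of a frame consists of a partition $V(H)=D\sqcup C$ and an edge $e$ such that:

- $D$ is 2-connected, has at least three vertices, and contains $b,c$;
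- $C$ is an $(a,z)$-chain containing $t_b,t_c$ and all neighbours of $a$ in $X$;
- $e$ joins $z$ to $D\setminus\{b,c\}$.

The set $C$ lies outside the outer cycle of $D$, so $F_a\subseteq D$. The edges between $C$ and $D$, called *cut edges*, form a dual cycle, and each face contains zero or two of them. Order them from $ab$ to $ac$. Their ends in $D$ then advance along the outer path of $D$ from $b$ to $c$.

A split has two children. In both, parallel edges are merged.

- The **disc child** is obtained by contracting $C$ into $a$. It keeps $t_a$. Its other tips are the ends of the new $F_b,F_c$ that are adjacent to $a$.
- The **chain child** is obtained by deleting $D\setminus\{b,c\}$ and redirecting the cut edges. Those before $e$ go to $b$, those after $e$ go to $c$, and $e$ is replaced by both $zb$ and $zc$. It keeps $t_b,t_c$ and has the sharp tip $t_a=z$.

The children partition $X$, and each keeps the induced subgraph on its part. We will twice use the following observation:

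$$\text{If $e$ shares a face with a cut edge ending at $b$, then all cut edges before $e$ end at $b$.} \tag{3}$$

**Lemma 4.** *Both children are admissible frames. In the disc child, $a$ is full. Passing to the chain child preserves every relation $t_x\sim x'$ with $x'\neq x$ a terminal.*

*Proof.* The disc child is plane. A nonempty $Y\subseteq D\setminus\{b,c\}$ has at least two neighbours in $D$. If it has exactly two, it also has one in $C$. This gives (1), and $a$ is full by construction.

The chain child is plane, since it arises by contracting $D$ to a vertex and splitting that vertex into $b,c$. Let $Y\subseteq C\setminus\{a\}$ be nonempty. If $z\in Y$, its neighbours include $b$, $c$ and a vertex of $C$. Otherwise it has at least two neighbours in $C$, and if exactly two, it is also incident with a cut edge. This gives (1).

If $t_c\sim a$, it is still the first neighbour of $a$. Otherwise $ab$ and $t_cb$ are the two cut edges of the face on $ab$, and that face survives. So $t_c$ remains a valid tip, and likewise $t_b$. No edge from $C$ to a terminal is lost. Finally, a frame with $t_a$ sharp is admissible: $b$ is full if $t_c\sim b$, $c$ is full if $t_b\sim c$, and otherwise $a$ is full. ∎

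An *$a$-seed* is an $(a,k)$-chain that avoids $b,c$ and contains $t_b,t_c$ and all neighbours of $a$ in $X$.

**Lemma 5.** *Let $K$ be an $a$-seed such that $H-K$ has a cycle through $bc$. Then there is an $a$-split in which $D$ is the block of $H-K$ containing $bc$. If $k$ has a neighbour in $D\setminus\{b,c\}$, we may take $z=k$.*

*Proof.* Put $C=V(H)\setminus D$. Each component of $H-K-D$ has at most one neighbour in $D$. By (1), each nonempty subset of such a component has two neighbours in $C$. A subset of $C\setminus\{a,k\}$ meeting $K$ has two neighbours in $K$. So $C$ is an $(a,k)$-chain.

It remains to find an edge from its head $\Lambda$ to $D\setminus\{b,c\}$. If $p=a$, one exists because $X$ is connected. If $p\ne a$ and none exists, then $\Lambda$ is a $bc$-corner. It then contains $F_a$ by (2), although $F_a\subseteq D$. ∎

**Lemma 6.** *Let $L$ be an $ab$-corner with apex $y$.*

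1. **Cutting.** *If $L$ is clean, there is a $c$-split with $D=L\cup\{a,b\}$. Its chain child is $H-L$ with $y$ joined to $a,b$, and has $t_c=y$.*
2. **Shrinking.** *Suppose $t_a\in L$, $t_b\notin L$ and $t_b\sim a$. Passing to a chain child at most twice gives a frame on $L$. It keeps $t_a,t_c$, and its tip $t_b$ is sharp and is the predecessor $z$ of $y$ on $P_a$. Within $L$, the paths $P_a,P_b,F_a$ are unchanged. Vertices not adjacent to $y$ keep their neighbourhoods.*

*Proof.* (1) The set $C=(X\setminus L)\cup\{c\}$ is connected. A connected subset of $C\setminus\{c,y\}$ with at most one neighbour in $C$ would be an $a$-ear with end $b$. It would therefore contain $F_c$, which lies in $L$. So $C$ is a $(c,y)$-chain.

(2) Cut the corner $R$ of Lemma 3(2), if it is nonempty. Now $X=L\cup\{y\}$, and $t_b=y$ is adjacent to $a$ and $c$. Since $t_a\in L$, all neighbours of $b$ in $X$ lie in $L$.

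The set $L\cup\{b\}$ is a $(b,z)$-chain, because a connected subset of $L$ with at most one neighbour in it is an $a$-ear with end $y$, and so contains $z$. Apply the $b$-split with $D=\{a,c,y\}$ and $e=zy$. This edge shares a face with a cut edge ending at $a$. By (3), the chain child is $H[L\cup\{a,b,y\}]$ with $y$ renamed $c$ and the edges $ac,bc,az$ added. ∎

**Lemma 7.** *Suppose $|X|\ge2$, $t_a\sim b$ and $t_b\sim a$. If $F_a\cap\Pi_a=\emptyset$, there is an $a$-split. Otherwise $X=L\sqcup\{y\}\sqcup R$, where $R$ is empty or a clean corner, and one of the following holds:*

- *$L$ is empty or a clean corner;*
- *we can shrink to $L$, after which $F_a\cap\Pi_a=\emptyset$.*

*In particular, every admissible frame of size at least two has a split.*

*Proof.* If $F_a\cap\Pi_a=\emptyset$, use the seed $\{a\}\cup\Pi_a$, which is spanned by a path starting at $a$. Otherwise let $y$ be the first vertex of $\Pi_a$ in $F_a$.

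If $y\in F_c$, the inner faces on $ab$ and $bc$ share the edge $by$. Then $y$ is the only neighbour of $b$ in $X$, and $t_a=t_c=y$. So $X\setminus\{y\}$ is a clean $ac$-corner.

If $y\notin F_c$, it is the apex of an $ab$-corner $L$. We have $t_b\notin L$ because $y\in\Pi_a$. We have $t_a\in L\cup\{y\}$ because $y\in F_a$ and $t_a\sim b$. Lemma 3(2) gives $R$. If $L$ is not clean, shrink to it. The choice of $y$ makes the new $F_a$ and $\Pi_a$ disjoint.

Every admissible frame satisfies the hypotheses on the tips after renaming terminals. ∎

## 4. From splits to coordinates

Given a 3-connected plane graph $G$, surround it by a triangle $abc$. Choose three outer vertices of $G$ as tips, and join each to two terminals so that all tips are sharp. If a nonempty $Y\subseteq V(G)$ has $j\le2$ neighbours in $G$, then it omits only those $j$ vertices and so contains at least $3-j$ tips. Hence (1) holds, and we have an admissible frame with $X=V(G)$.

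A *decomposition tree* is obtained by splitting frames until all have size one.

**Proposition 8.** *A decomposition tree of height $h$ gives a greedy embedding of $G$ with integer coordinates of absolute value at most $3\cdot32^h$.*

*Proof.* The vectors

$$d_a=(1,0),\qquad d_b=(-1,2),\qquad d_c=(-1,-2)$$

have pairwise negative inner products. Give the root level $h$, its children level $h-1$, and so on. Start with all vertices at the origin. For each $x$-split at level $j$, add $32^jd_x$ to every vertex of its chain child. This defines $p$.

Suppose $s,u$ are separated by an $x$-split at level $j$. Put $\delta(s,u)=d_x$ if $s$ is in the disc child, and $\delta(s,u)=-d_x$ otherwise. Lower levels move each vertex by at most $32^j\sqrt5/31$. Therefore

$$p(u)-p(s)=32^j\bigl(\delta(s,u)+\eta\bigr),\qquad|\eta|<0.15 . \tag{4}$$

In particular $p$ is injective.

In a frame, call $s$ *exempt for $d_x$* if $s\sim x$, and *exempt for $-d_x$* if $s=t_x$. We claim:

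> **(∗)** In each frame of the tree, for each $\delta\in\{\pm d_a,\pm d_b,\pm d_c\}$, every $s\in X$ is exempt for $\delta$ or has a neighbour $u\in X$ with $\delta(s,u)\cdot\delta>0$.

A frame of size one is $K_4$, and its vertex is always exempt. For the induction step, consider an $a$-split and a vertex $s$ that is exempt in its child.

- Let $s$ be in the disc child. If $\delta\in\{-d_a,d_b,d_c\}$, then $s$ is exempt in the parent. If $\delta\in\{d_a,-d_b,-d_c\}$, then $s$ is adjacent to the contracted vertex. It was not adjacent to $a$, so it has a neighbour in the chain child. Also $d_a\cdot\delta>0$.
- Let $s$ be in the chain child. If $\delta\in\{d_a,-d_b,-d_c\}$, then $s$ is exempt in the parent. If $\delta\in\{-d_a,d_b,d_c\}$, then $s$ is exempt in the parent or has a neighbour in the disc child. Also $-d_a\cdot\delta>0$.

This proves (∗).

Now let $s,t$ be separated at level $j$, and put $\delta=\delta(s,t)$. Apply (∗) in the child containing $s$. If $s$ is exempt there, it has a neighbour $u$ in the child containing $t$. Then

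$$|p(u)-p(t)|<0.15\cdot32^j<|p(s)-p(t)|.$$

Otherwise $s$ has a neighbour $u$ in its own child with $\delta(s,u)\cdot\delta\ge1$. Suppose $s,u$ are separated at level $i$. As in (4), the vector from the midpoint of $p(s)p(u)$ to $p(t)$ is $32^j(\delta+\eta')$ with $|\eta'|<0.15$. Hence

$$|p(t)-p(s)|^2-|p(t)-p(u)|^2=2\cdot32^{i+j}\,(\delta(s,u)+\eta)\cdot(\delta+\eta').$$

This is positive because $1-0.3\sqrt5-0.15^2>0$. ∎

## 5. Balanced splitting

**Proposition 9.** *From any admissible frame of size $n\ge100$, some sequence of at most 25 splits, each applied to a child of the previous one, reaches a frame of size strictly between $n/20$ and $19n/20$.*

Suppose not. Then every frame reached within 25 splits is *light* (size at most $n/20$) or *heavy* (size at least $19n/20$). Within this range, each split of a heavy frame has exactly one heavy child.

Claims A, B, C and D below look ahead at most 1, 7, 8 and 9 splits respectively. They are asserted for frames that leave this much room. The final argument applies them at depth at most 13, so the limit of 25 is respected.

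### 5.1 Sets of intermediate size

**Claim A.** *For $y\in X$, no component of $X-y$ has size in $[n/7,n/2]$.*

*Proof.* Suppose $Z$ is such a component, so the frame is heavy. By planarity, at most one component of $X-y$ is adjacent to all three terminals. The others are corners, at most one of each type. So either $Z$ is a corner, or another component is a corner of size at least $(0.45n-1)/3\ge n/7$.

We thus have a corner of size in $[n/7,6n/7]$. If it is not clean, Lemma 3(2) gives a clean corner of size at most $6n/7$ and at least $19n/20-6n/7-1>n/20$. Cutting the clean corner produces a disc child that is neither light nor heavy. ∎

**Claim B.** *If $a$ is full, no $a$-ear has size in $[n/7,n/2]$.*

*Proof.* Let $Z$ be such an ear, with ends $v,w$. By Claim A, and because no frame has size $|Z|$,

$$\text{every frame we reach that has }Z\subseteq X\text{ also has }v,w\in X. \tag{5}$$

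In particular $Z$ is adjacent to neither $b$ nor $c$. After exchanging $b,c$ if necessary, Cases 2–4 below are exhaustive.

**Case 1: $Z$ lies in a clean corner $L$.** By symmetry let $L$ be an $ab$-corner, with apex $y$. By the proof of Lemma 6(1), the set $\{c\}\cup(X\setminus L)\cup P_a[w,y]$ is a $c$-seed. Each vertex of $Z$ lies on an $a$–$v$ path through $Z$. Together with $P_a[b,v]$ and $ab$, this forms a cycle avoiding the seed. Lemma 5 gives a disc child containing $Z$ but not $w$, contrary to (5).

**Case 2: $t_c\notin Z$ and $t_a\sim b$.** First we arrange that $\Pi_b$ misses $P_a[w,c]$. If it does not, let $y$ be the first vertex of $P_a[w,c]$ in $\Pi_b$. It follows a neighbour of $a$ in $Z$, so $y\notin F_c$. Hence $y$ is the apex of an $ab$-corner $L\supseteq Z$, and $t_a\notin L$ because $y\in\Pi_b$.

By Case 1 we may assume $t_b\in L$. Shrink to $L$, with $a,b$ exchanged in Lemma 6(2). By (5), $y\ne w$. The hypotheses of the case persist, and now $\Pi_b$ misses $P_a[w,c]$.

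The path $\Pi_b$ also misses $Z$, since its ends are outside $Z$ and it avoids $w$. Let $y'$ be the last vertex of $P_a[t_c,v]$ in $\Pi_b$. Form $K$ from the path that runs from $b$ to $t_a$, along $\Pi_b$ to $y'$, and along $P_a$ to $v$. If $y'\ne t_c$, add the $ab$-corner with apex $y'$, which contains the rest of $\Pi_b$.

Then $K$ is a $(b,v)$-chain and a $b$-seed, and it avoids $Z\cup P_a[w,c]$. Each vertex of $Z$ lies on a cycle through $ac$ avoiding $K$. Lemma 5 gives a disc child containing $Z$ but not $v$, contrary to (5).

**Case 3: $t_c\notin Z$ and $t_a\sim c$.** Here $v\in\Pi_a$. If some $y\in F_a\cap\Pi_a$ lies on $P_a[w,c]$, it is the apex of an $ab$-corner containing $Z$. That corner is clean, since $y\in\Pi_a$ and $t_a\sim c$. So Case 1 applies.

Otherwise, if $F_a$ meets $P_a[t_c,v]$, let $y$ be the last such vertex on $P_a$. It is the apex of an $ac$-corner $L\supseteq Z$ with $t_c\notin L$. By Case 1 we may assume $t_a\in L$, and we shrink to $L$. By (5), $y\ne v$, so the hypotheses of the case persist.

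We may therefore assume that $F_a$ misses $\Pi_a\setminus Z$. It then misses $Z$ too, since it avoids $v$ and its ends are outside $Z$. Split using the seed $\{a\}\cup\Pi_a$. The only possible neighbour of $Z$ outside the seed is $w$, so $Z$ goes to the chain child. By (5), so do $v$ and $w$. In that child, $a$ is full, $Z$ is an $a$-ear avoiding $t_c$, and $t_a$ is sharp. Case 2 applies.

**Case 4: $t_b,t_c\in Z$.** Then $\Pi_a\subseteq Z$. We show that $K=Z\cup\{a\}$ is a chain starting at $a$. The vertex $a$ is not a cut vertex of $K$. Suppose the block tree rooted at $a$ has two end blocks, and let $Y_1,Y_2$ be these blocks minus their cut vertices. By (1), both are adjacent to $v$ and $w$. The two triples

$$Y_1,\ \ Y_2,\ \ P_a[b,v)\cup P_a(w,c]\qquad\text{and}\qquad \{v\},\ \ \{w\},\ \ K\setminus(Y_1\cup Y_2)$$

then form a $K_{3,3}$ minor. So $K$ is a chain, and hence an $a$-seed.

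Let $D$ be the block of $H-K$ containing $bc$, and let $Y$ be a component of $H-K-D$. It has at most one neighbour in $D$ and is not adjacent to $a$. It cannot contain both $v$ and $w$, since then $|N(Y\cup Z)|\le2$. So $Y\setminus\{v,w\}$ has at most two neighbours and is empty.

Since the frame is heavy, $D\neq\{b,c\}$. Lemma 5 gives a chain child of size between $|Z|$ and $|Z|+2$, which is neither light nor heavy. ∎

### 5.2 Growing a chain into a large ear

The following procedure is modelled on the Gyárfás path argument [16]. A *pair* is an $a$-split together with an $a$-ear $Z$ of its disc child such that $|Z|>n/2$. A split with heavy disc child gives a pair, with $Z=D\setminus\{b,c\}$. Let $v,w$ be the ends of $Z$, and let $\Lambda$ be the head of $C$.

**Advancing.** Suppose $\Lambda$ has a neighbour $u\in Z$. We find a pair with a smaller ear and with $C$ unchanged or enlarged. At most two disjoint $a$-ears of the disc child have $u$ as an end, since each contains a neighbour of $u$ on that child's path $P_a$.

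If no component of $Z-u$ is adjacent to both $v$ and $w$, then all its components are such ears.

Otherwise $C\cup\{u\}$ is an $a$-seed, and $D-u$ has a cycle through $bc$, $v$ and $w$. Lemma 5 gives a split whose block $D'$ contains $v,w$. Each component of $D-u-D'$ has at most one neighbour in $D'$. It is therefore an ear of the old disc child with end $u$, and it lies in $Z$. Each component of $Z\cap D'$ is an ear of the new disc child with ends $v,w$, so there is at most one.

In both cases $Z-u$ is partitioned into at most three ears of disc children. The largest has size at least $(|Z|-1)/3\ge n/7$. By Claim B its size exceeds $n/2$, so it gives a new pair.

**Retracting.** Suppose $\Lambda$ has no neighbour in $Z$. Since $Z$ has a neighbour in $C\setminus\{a\}$, we have $p\ne a$. So $\Lambda$ is not adjacent to $a$. Each nonempty subset of $\Lambda$ has at least two neighbours in $D\cup\Lambda$, so $D\cup\Lambda$ is 2-connected. If $t_b,t_c\notin\Lambda$, moving $\Lambda$ into $D$ gives a pair with the same ear and smaller $C$.

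Each move decreases $(|Z|,|C|)$ lexicographically. So from any pair we reach a *stuck* pair: its head has no neighbour in $Z$, is not adjacent to $a$, and contains $t_b$ or $t_c$.

**Claim C.**

1. *If $a$ is full, every $a$-split has a light disc child.*
2. *Every clean corner has size at most $n/20$.*

*Proof.* (1) If $a$ is full, no pair is stuck, so no pair exists.

(2) Let $L$ be a larger clean $bc$-corner, with apex $y$. Cutting it gives a pair with chain $C_0=(X\setminus L)\cup\{a\}$. We show that $C\supseteq C_0$ throughout the procedure and that it never gets stuck, which is a contradiction.

If $C=C_0$, then $y\in\Lambda$ and $y$ is adjacent to $Z$, so we advance. If $C\supsetneq C_0$, then $y$ separates $C\cap L$ from $a$ in $C$. Hence $\Lambda\subseteq L$, and $\Lambda$ contains neither $t_b$ nor $t_c$. So a move is available, and it preserves $C\supseteq C_0$. ∎

**Claim D.** *Suppose a heavy frame has an $a$-split, $b$ is full, $t_b\sim a$, and $t_a$ is not sharp. Then some $a$-split has a heavy chain child.*

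*Proof.* Suppose all $a$-splits have heavy disc children, and take a stuck pair. Since $t_b\sim a$, we have $t_c\in\Lambda$. Let $P$ be the outer path of $D$ from $b$ to $c$. We show that

$$\Pi_b\ \text{ misses }\ (C\setminus\Lambda)\cup P[w,c]\cup Z. \tag{6}$$

Let $q\in D\setminus\{b,c\}$ be a neighbour of $\Lambda$. Consider a cycle $\Gamma$ that runs from $b$ to $t_c$, through $\Lambda$ to $q$, along $P$ to $c$, and back to $b$. The inner faces at $b$ between $bt_c$ and $bc$ lie inside $\Gamma$. So $\Pi_b$ lies on or inside $\Gamma$. The connected set $C\setminus\Lambda$ contains $a$ and lies strictly outside. Hence $\Pi_b$ misses it.

The subpath $P(b,q)$ lies strictly inside $\Gamma$. Some vertex of $Z\cap P$ is adjacent to $C\setminus\Lambda$, and $q\notin Z$. Therefore $q\in P(b,v]$. In particular $Z$ is not adjacent to $b$, so $t_a\notin Z$.

Suppose $y\in\Pi_b\cap P[w,c]$. In the disc child, $y$ still shares an inner face with $b$. So it is the apex of an $ab$-corner $L\supseteq Z$ of that child. We have $t_a\notin L$, since otherwise $y\in F_a\setminus\{t_a\}$, which is disjoint from $\Pi_b$. By Claim C(2), $L$ is not clean, so it contains the child's tip $t_b$.

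By Lemma 3(2), the rest $R=D\setminus(L\cup\{y,b,c\})$ is empty or a $bc$-corner of the child. If it is empty, then $t_a=y$ is adjacent to $c$ and is sharp, contrary to hypothesis. Otherwise $R$ is also a clean $bc$-corner of the parent, and $|R|<n/2$. Cutting it is an $a$-split whose disc child is not heavy, again a contradiction.

So $\Pi_b$ misses $P[w,c]$. It misses $Z$ as well, since its ends are outside $Z$ and it avoids $w$. This proves (6).

Each vertex of $Z$ lies on a path from $C\setminus\Lambda$ through $Z$ to $w$. By (6), this path extends to a cycle through $ac$ that avoids the $b$-seed $\{b\}\cup\Pi_b$. So some $b$-split has $Z$ in its disc child, contrary to Claim C(1). ∎

### 5.3 Proof of Proposition 9

**Making all tips sharp.** Suppose a heavy frame has $t_a\sim b$ and $t_b\sim a$. Lemma 7 and Claim C(2) show that, after passing to a chain child at most twice, we have a heavy frame with an $a$-split. Call this *preparing $a$*. By Lemma 4, passing to chain children preserves fullness and sharpness.

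Name the terminals so that $b$ is full and $t_b\sim a$.

1. Prepare $b$ and apply a $b$-split. By Claim C(1) the chain child is heavy. Pass to it. Now $t_b$ is sharp.
2. Prepare $a$. If $t_a$ is not sharp, pass to the heavy chain child given by Claim D. Now $t_a$ is sharp too, so $c$ is full.
3. Prepare $c$, using $t_c\sim b$ and $t_b\sim c$, and apply a $c$-split. By Claim C(1) the chain child is heavy. Pass to it.

After at most nine splits we have a heavy frame with three sharp tips. All its terminals are full and all its corners are clean.

**Removing all corners.** For each of the three types in turn, cut a largest corner of that type, if there is one. By Claim C(2) the frame stays heavy. No corner of that type remains, since its union with the removed corner would have been a larger one. No corner of another type is created, since such a corner cannot contain the new sharp tip, and all other neighbourhoods are unchanged.

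There are now no corners, so $X$ is 2-connected, by the description of components in the proof of Claim A. By Lemma 3(1), any two sides meet only in their common tip. The tips are distinct: if two coincided, this would force all three to coincide, and (1) would give $|X|=1$. So the sides form a cycle $O$, which is partitioned into

$$I_a=\Pi_a\setminus\{t_c\},\qquad I_b=\Pi_b\setminus\{t_a\},\qquad I_c=\Pi_c\setminus\{t_b\}.$$

**The final count.** Every $u\in X\setminus O$ has two paths in $X$ to $O$ that share only $u$ and meet $O$ only in their ends. Let $W$ consist of $I_c$ and all $u\notin O$ having two such paths with one end in $I_c$ and the other in $I_c\cup I_a$. The set $W$ and its two analogues under cyclic permutation of $a,b,c$ cover $X$. So we may assume $|W|\ge|X|/3$.

Let $k$ be the neighbour of $t_a$ along $\Pi_b$. The set $K=\{a\}\cup I_a\cup I_b$ is spanned by a path from $a$ to $k$. It is an $a$-seed avoiding the triangle $bct_a$. Apply Lemma 5 with $e=kt_a$, obtaining a block $D$. By Claim C(1), $|D\cap X|\le n/20$.

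The edge $e$ shares a face with a cut edge ending at $b$. By (3), in the chain child all neighbours of $b$ other than $a,c$ lie in $I_b$. There $b$ is full and $\{b\}\cup I_b$ is a $b$-seed.

Let $u\in W\setminus D$. By the definition of $W$, the parent has a path $Q$ that starts with $c,t_a$, passes through $u$, avoids $b$, and meets $K$ only in its last vertex, which lies in $I_a$. No vertex of $Q$ after $u$ is in $D$, because a path of $H-K$ between two vertices of a block stays in that block.

The edge by which $Q$ last leaves $D$ is not $e$, so it is redirected to $c$. Follow the rest of $Q$, then $I_a$ to $t_b$, and then the edge to $a$. This shows that, in the chain child, $u$ lies on a cycle through $ac$ avoiding $\{b\}\cup I_b$.

Lemma 5 now gives a $b$-split whose disc child has size at least

$$|W\setminus D|\ge\frac{19n}{60}-\frac n{20}>\frac n{20}.$$

This contradicts Claim C(1), applied at depth at most $9+3+1=13$. ∎

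### 5.4 Proof of Theorem 1

Apply the sequence of splits from Proposition 9 to a frame of size $m\ge100$. The last frame has size less than $19m/20$. So does every child left behind, since it is disjoint from the last frame. All these frames are admissible, so we can recurse. Frames of size below 100 are split using Lemma 7.

The resulting decomposition tree has height

$$h\le25\lceil\log_{20/19}n\rceil+100.$$

Proposition 8 gives a greedy embedding with coordinates $O(32^h)=O(n^{1700})$.

The proof of Proposition 9 is constructive: follow its steps until a frame that is neither light nor heavy appears. The steps compute faces, blocks and disjoint paths, and each run of the procedure in §5.2 makes $O(n^2)$ moves. The total time is polynomial. ∎

## 6. The line, and convex drawings

The recursion in the next lemma follows the decomposition of Chen and Yu [14], as used in [11]. Tips play no role here.

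**Lemma 10.** *Let $H$ be 3-connected and plane with outer triangle $abc$, and let $t\in F_b$. Then $H[X\cup\{b\}]$ has a greedy embedding in $\mathbb R$ with $b$ leftmost and $t$ rightmost.*

*Proof.* We induct on $|X|$. Add the edge $at$ if it is absent, so that $t$ is the last neighbour of $a$ in $X$ along $P_a$. Let $D$ be the block of $H-\{a,t\}$ containing $bc$.

Each component $E$ of $H-\{a,t\}-D$ is an $a$-ear with ends $t$ and some $y\in D$. It contains a neighbour of $a$, so it contains the predecessor of $t$ on $P_a$. Hence there is at most one such $E$, and $y\ne c$. Put $E=\emptyset$ if there is none, and let $Y=E\cup\{t\}$.

*Embedding $Y$.* If $E\ne\emptyset$, contract $P_a[b,y]$ into $y$ and $P_a[t,c]$ into $t$. This shows that $H[E\cup\{a,y,t\}]$ together with the triangle $ayt$ is planar. The triangle bounds a face because $E$ is connected, and (1) holds. By induction and reflection, $Y$ has a greedy embedding with $t$ rightmost and a neighbour $q$ of $y$ leftmost. If $E=\emptyset$, put $q=t$. In both cases $q$ has a neighbour in $D\setminus\{c\}$.

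*Embedding $D\setminus\{c\}$.* If $D=\{b,c\}$, put $r=b$, which is adjacent to $q$. Otherwise contract $Y\cup\{a\}$ into $a$. The result is 3-connected, as in Lemma 4. By induction, $D\setminus\{c\}$ has a greedy embedding with $b$ leftmost and with the last non-terminal neighbour $r$ of the new $a$ rightmost.

Since $t$ lies on the face on $ac$, planarity gives the following order of the edges leaving $D$, starting from $ab$: edges to $a$, then edges to $Y$, then $ca$. Some edge joins $Y$ to $D\setminus\{b,c\}$, because $X$ is connected. So $r$ has a neighbour in $Y$.

*Combining.* Place the embedding of $D\setminus\{c\}$ to the left of that of $Y$, with a gap longer than either. For a destination in the other part, a vertex other than $r,q$ has a neighbour closer to the gap, and $r,q$ have neighbours across it. Each such move decreases the distance. ∎

**Proof of Theorem 2.** Let $b,t$ be distinct outer vertices of $G$. Add vertices $a,c$ forming an outer triangle $abc$. Join $a$ to one neighbour of $b$ along the old outer cycle, and $c$ to the other. A nonempty subset of $V(G)\setminus\{b\}$ with at most two neighbours in $G$ omits only $b$ and at most one other vertex, so (1) holds. Also $t\in F_b$. Lemma 10 gives a greedy embedding $f:V(G)\to\mathbb R$ with extremes $b,t$.

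Regard $f$ as height. Every vertex other than $b,t$ has a lower and a higher neighbour. So the vertices below any threshold form a connected set, as do those above it. By planarity these two sets cannot alternate around the outer cycle. Thus $f$ is monotone on both outer $b$–$t$ paths. Place these paths, at their given heights, on the two halves of a circle whose vertical diameter has heights $f(b)$ and $f(t)$ at its ends.

For each inner vertex $v$, write $f(v)$ as a convex combination of the heights of all its neighbours, with positive weights. We use Tutte's theorem for positive, not necessarily symmetric, weights [13]:

> Fix the outer cycle of a 3-connected plane graph as a strictly convex polygon. There is a unique placement in which each inner vertex is the prescribed convex combination of its neighbours. It is a plane drawing with strictly convex faces.

By uniqueness, this drawing has the form $v\mapsto(g(v),f(v))$. For every $\varepsilon>0$, the drawing $v\mapsto(\varepsilon g(v),f(v))$ is still plane and strictly convex. The finitely many strict inequalities that make $f$ greedy persist for small $\varepsilon$. ∎
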